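# The Complexity of Minimum Linear Arrangement on Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph on $n$ vertices, the Minimum Linear Arrangement problem asks for an ordering of the vertices that minimizes the total length of the edges. The problem is solvable in polynomial time on trees. For planar graphs, and even for series-parallel graphs, no algorithm running in time $2^{O(n^{1-\varepsilon})}$ for a fixed $\varepsilon>0$ appears to have been known.

We give a deterministic algorithm that solves the problem exactly in time $2^{O(n^{2/3}\log^4 n)}$ on planar graphs, and on every class of graphs excluding a fixed minor. We also show that the exponent $2/3$ is optimal, already for outerplanar graphs, unless the Satisfiability Hypothesis of Stearns and Hunt fails. The algorithm rests on a structure theorem that limits how often an optimal ordering switches between the two sides of a separator.

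## 1 Introduction

**Problem Definition and Motivation.** An *arrangement* of an $n$-vertex graph $G=(V,E)$ is a bijection $\pi:V\to\{1,\dots,n\}$. The *length* of an edge $uv$ is $|\pi(u)-\pi(v)|$, and $\mathrm{cost}(\pi)$ is the sum of the lengths of all edges.

> **Minimum Linear Arrangement (MinLA)**
> **Given:** A graph $G$ and a number $C$
> **Question:** Does $G$ have an arrangement of cost at most $C$?

MinLA, also called Optimal Linear Arrangement, was among the early NP-complete problems [13]. It has applications in circuit layout, scheduling and graph drawing [9].

Separators give algorithms with running time about $2^{\sqrt n}$ for many NP-hard problems on planar graphs [15]. For MinLA a separator is not enough. Even when the positions of its vertices are fixed, the two sides compete for the remaining positions, and there are exponentially many ways to divide these. We ask whether planar MinLA can be solved in time $2^{O(n^{\alpha})}$ for some $\alpha<1$, and if so, how small $\alpha$ can be.

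**Our Results.** The answer is $2/3$. The upper bound (C) is our main result and is unconditional. The lower bound assumes the *Satisfiability Hypothesis* (SH) [21], which states that for no $\varepsilon>0$ can the satisfiability of CNF formulas of length $L$ be decided in time $2^{O(L^{1-\varepsilon})}$.

- **(A)** Under SH, MinLA has no $2^{O(n^{2/3-\varepsilon})}$-time algorithm for any $\varepsilon>0$, even on outerplanar graphs (Theorem 1).
- **(B)** Let $G$ be any graph with $m$ edges, let $(A,B)$ be a partition of its vertices, and let the vertex set $S$ meet every edge between $A$ and $B$. Some optimal arrangement switches between $A$ and $B$ only $O\big((n(m+\mu^2))^{1/3}\log^3 n\big)$ times, where $\mu=\sum_{v\in S}\lceil\sqrt{\deg v}\,\rceil$ (Theorem 2).
- **(C)** For every fixed $h$, MinLA on $K_h$-minor-free graphs is solvable in deterministic time $2^{O(n^{2/3}\log^4 n)}$ (Theorem 3). This covers planar graphs and graphs of bounded genus or bounded treewidth, with no restriction on degrees.

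**Related Work and Our Contributions.** MinLA is solvable in polynomial time on trees [7, 19], and Rao and Richa [18] gave an $O(\log\log n)$-approximation for planar graphs. Eikel, Scheideler and Setzer [11] noted that its complexity is unsettled even for series-parallel graphs. The polynomial-time algorithm of [12] for outerplanar graphs solves a different problem, in which edges may not cross.

The standard exact algorithm is dynamic programming over vertex subsets, in time $2^n n^{O(1)}$ [5]. Bentert et al. [3] obtained faster exponential-time approximations. Recent preprints refuting the Exponential Time Hypothesis (see [17]) have led to slightly subexponential algorithms for ordering problems. In particular, Tan [22] solves Bandwidth, Pathwidth and Interval Completion in time $2^{n/(\log n)^{1/2-o(1)}}$. Bounds of this kind have exponent $n^{1-o(1)}$ and are consistent with SH [17]. We do not use these results.

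Planarity alone does not determine the exponent of a problem. Minimum Sum Vertex Cover, another ordering problem, is solvable in time $2^{O(\sqrt n\log n)}$ on planar graphs [4]. For planar Subgraph Isomorphism, the reduction of [6] rules out every exponent below $1$ under SH.

Our proofs use three classical ideas. The first is the treatment of arrangements as sequencing problems, in which blocks of vertices are sorted by a ratio [1, 20]. The second is that convex lattice polygons have few corners [14], which is the source of the number $2/3$. The third is the separator argument of Alon, Seymour and Thomas [2]. We run it with vertex costs, obtaining a bound of the form that Djidjev [10] proved for planar graphs.

The main new step is (B). Applying the first two ideas separately between consecutive vertices of a separator of size $\sqrt n$ gives only the exponent $5/6$. We also use exchanges that move vertices past the separator, and pay for the reversed edges with the degrees of the separator vertices.

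## 2 Preliminaries

**Graphs and Arrangements.** Graphs are simple and undirected, with $n$ vertices and $m$ edges. Isolated vertices can be placed last, so we assume that there are none and that $n\ge2$. We write $[n]=\{1,\dots,n\}$ and $\lambda=1+\ln n$. The set of vertices outside $X$ with a neighbor in $X$ is $N(X)$.

We identify an arrangement with its sequence of vertices. A *segment* of a sequence is a contiguous subsequence.

**The Measure of a Vertex Set.** Let $\mu(v)=\lceil\sqrt{\deg v}\,\rceil$. The *measure* of $X\subseteq V$ is $\mu(X)=\sum_{v\in X}\mu(v)$. Since $1\le\deg v\le\mu(v)^2\le4\deg v$, we have
$$\sum_{v\in X}\deg v\le\mu(X)^2,\qquad |X|\le\big(n\,\mu(X)^2\big)^{1/3},\qquad \sum_{v\in V}\mu(v)^2\le 8m. \tag{1}$$

**Tree Decompositions and Minors.** We use the terminology of [8]. Any tree decomposition can be converted in polynomial time into a *nice* one, each of whose bags is contained in an original bag. A nice tree decomposition is rooted, has empty bags at the root and the leaves, and has introduce, forget and join nodes. Each vertex is forgotten exactly once. For fixed $h$, a $K_h$-minor-free graph has $m=O(n)$ edges [16].

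## 3 The Exponent of MinLA Is at Least 2/3 on Outerplanar Graphs

We reduce from Exact Splitting. An instance consists of nonempty sets $E_1,\dots,E_q$ of even size. The question is whether their elements can be 2-colored so that exactly half of each $E_j$ receives each color.

A CNF formula of length $L$ without empty clauses yields an equivalent instance with $\sum_j|E_j|=O(L)$. For each variable $x$, take the set $\{x,\bar x\}$. For each clause with $r$ distinct literals, take the set consisting of these literals, one element $\bot$ shared by all clauses, and $r-1$ new elements. Interpret the color of $\bot$ as false. The new elements can then be colored so as to halve the set if and only if some literal of the clause is true.

There are $\Theta(x^2)$ reduced fractions in $(0,1/2]$ with denominator at most $x$. Hence we can choose fractions
$$\tfrac12\ge\sigma_1>\dots>\sigma_q>0,\qquad \sigma_j=y_j/x_j,\qquad x_j=O(\sqrt q).$$
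For an element $e$ and $0\le j\le q$, let $a_{e,j}$ be the sum of $x_i$ over all $i\le j$ with $e\in E_i$, and let $\ell_e=a_{e,q}$. Let $g_e$ be the continuous function on $[0,\ell_e]$ with $g_e(0)=0$ that has slope $\sigma_j$ on $[a_{e,j-1},a_{e,j}]$. It is concave and increasing, and its value at each $a_{e,j}$ is an integer.

The graph $G$ has a vertex $z$, called the *hub*. For each element $e$ it has a path $P_e=v_1\cdots v_{\ell_e}$. The hub is adjacent to $v_1$, and to each $v_i$ with $1<i<\ell_e$ and $\lfloor g_e(i)\rfloor>\lfloor g_e(i-1)\rfloor$. The path together with these edges is the *gadget* of $e$. Finally, we attach $2R_0$ new vertices, called *fillers*, to the hub, where $R_0=2\max_e\ell_e$.

Since $G-z$ is a disjoint union of paths, $G$ is outerplanar. It has $O(\sum_jx_j|E_j|)=O(L^{3/2})$ vertices.

In the intended arrangement, each path lies on one side of the hub, and this side is the color of its element. The set $E_j$ is assigned the distances in $(R_{j-1},R_j]$ from the hub, where $R_j=R_{j-1}+x_j|E_j|/2$. Note that
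$$2R_j=2R_0+\sum_e a_{e,j}\qquad(0\le j\le q). \tag{2}$$

When discussing a single gadget we write $g$ and $\ell$ for $g_e$ and $\ell_e$. For $X\subseteq V(P_e)$, let $\mathrm{gain}(X)$ be the number of neighbors of $z$ in $X$, minus the number of edges of $P_e$ with exactly one end in $X$.

**Lemma 1.** *The hub has $g(\ell)$ neighbors in $P_e$. Every $X\subseteq V(P_e)$ satisfies $\mathrm{gain}(X)\le\lfloor g(|X|)\rfloor$, with equality if $X$ is a prefix of $P_e$.*

*Proof.* All slopes of $g$ lie in $(0,1/2]$. So for $0<i<\ell$, the first $i$ vertices include exactly $1+\lfloor g(i)\rfloor$ neighbors of $z$, and the whole path includes $1+\lfloor g(\ell-1)\rfloor=g(\ell)$. This proves the first claim and the equality for prefixes.

For $0<a<b\le\ell$, the subpath $v_{a+1}\cdots v_b$ therefore has gain $\lfloor g(b)\rfloor-\lfloor g(a)\rfloor-2\le g(b)-g(a)$. The bound $g(b)-g(a)$ also holds for $a=0$. Gain is additive over the maximal subpaths of $X$, so by concavity
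$$\mathrm{gain}(X)\le\sum_{v_i\in X}\big(g(i)-g(i-1)\big)\le g(|X|).$$
The gain is an integer, and the lemma follows. ∎

For an integer $t\ge0$, define the *price* $p(t)$ to be $1$ if $t<R_0$, to be $\sigma_j$ if $R_{j-1}\le t<R_j$, and to be $0$ if $t\ge R_q$.

Fix an arrangement $\pi$, and call $d(v)=|\pi(v)-\pi(z)|$ the *distance* of $v$. Let $N_t\le2t$ be the number of vertices other than $z$ with distance at most $t$. Let $X_{e,t}$ be the set of these vertices that lie in $P_e$.

The *charge* of a filler at distance $d$ is $d+\sum_{t\ge d}p(t)$. The *charge* of the gadget of $e$ is the total length of its edges plus $\sum_tp(t)|X_{e,t}|$. Then
$$\mathrm{cost}(\pi)=(\text{sum of all charges})-\sum_tp(t)N_t\ \ge\ (\text{sum of all charges})-\sum_t2t\,p(t). \tag{3}$$

The charge of a filler is at least $c_0=\sum_tp(t)$, with equality exactly when its distance is at most $R_0$. For a gadget, write $\{y\}=y-\lfloor y\rfloor$ and define
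$$f_{e,t}(i)=g(\ell)-g(i)+p(t)\,i\quad(i=0,\dots,\ell),\qquad c_e=\sum_{t\ge0}\min_i f_{e,t}(i)+\sum_{i=0}^{\ell}\{g(i)\}.$$
The terms with $t\ge R_q$ vanish.

**Lemma 2.** *The charge of the gadget of $e$ is at least $c_e$. If equality holds, then $P_e$ lies on one side of the hub and $|X_{e,t}|$ minimizes $f_{e,t}$ for every $t$.*

*Proof.* The number of gadget edges with exactly one end in $X_{e,t}\cup\{z\}$ is $g(\ell)-\mathrm{gain}(X_{e,t})$. Summing over $t$ counts each edge $uv$ exactly $|d(u)-d(v)|$ times. This is the length of $uv$, unless $u$ and $v$ lie on opposite sides of the hub, in which case the length is larger by $2\min(d(u),d(v))$. Let $\eta$ be the sum of these differences. By Lemma 1, the charge is at least
$$\eta+\sum_{t\ge0}\Big(f_{e,t}(|X_{e,t}|)+\{g(|X_{e,t}|)\}\Big). \tag{4}$$

If $P_e$ lies on one side, then $|X_{e,t}|$ takes every value $0,\dots,\ell$. So (4) is at least $c_e$, and equality requires $|X_{e,t}|$ to minimize $f_{e,t}$ for every $t$.

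Otherwise some edge of $P_e$ has its ends on opposite sides. Let $d$ be the smaller of their distances, so that $\eta\ge2d$. For $d\le t<R_0$ we have $p(t)=1$ and $X_{e,t}\ne\emptyset$, whence $f_{e,t}(|X_{e,t}|)\ge f_{e,t}(0)+1/2$. Thus (4) exceeds $\sum_t\min f_{e,t}$ by at least
$$2d+\tfrac12\max(0,R_0-d)\ \ge\ R_0/2\ \ge\ \ell\ >\ \sum_{i=0}^{\ell}\{g(i)\}.$$
In this case the charge is larger than $c_e$. ∎

Let $C=2R_0c_0+\sum_ec_e-\sum_t2t\,p(t)$.

**Lemma 3.** *The graph $G$ has an arrangement of cost at most $C$ if and only if $E_1,\dots,E_q$ is a yes-instance of Exact Splitting.*

*Proof.* Suppose that a suitable coloring exists, and associate one side of the hub with each color. Place $R_0$ fillers next to the hub on each side. For $j=1,\dots,q$ and each $e\in E_j$, append the next $x_j$ vertices of $P_e$, in order and going outward, on the side of $e$. After step $j$ each side has $R_j$ vertices, so (3) holds with equality. Every filler has charge $c_0$.

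Each $X_{e,t}$ is a prefix of $P_e$, so the charge of the gadget equals (4) with $\eta=0$. The size $|X_{e,t}|$ is $0$ for $t<R_0$, lies in $[a_{e,j-1},a_{e,j}]$ for $R_{j-1}\le t<R_j$, and is $\ell_e$ for $t\ge R_q$. In each case it minimizes $f_{e,t}$. Every size other than the numbers $a_{e,j}$ occurs for exactly one $t$, and $\{g_e(a_{e,j})\}=0$. So the charge is $c_e$, and the cost is $C$.

Conversely, suppose that $\mathrm{cost}(\pi)\le C$. By (3) and Lemma 2, every charge equals its lower bound. Hence all fillers have distance at most $R_0$, and each path lies on one side of the hub.

Let $0\le j\le q$ and $t=R_j$. The price $p(t)$ is smaller than every slope of $g_e$ on $[0,a_{e,j}]$. Since $|X_{e,t}|$ minimizes $f_{e,t}$, we get $|X_{e,t}|\ge a_{e,j}$. By (2) and $N_t\le2t$, all these inequalities are equalities, and $N_t=2t$.

It follows that for $j\ge1$, exactly $x_j|E_j|/2$ vertices to the right of the hub have distance in $(R_{j-1},R_j]$. They consist of $x_j$ vertices from each path $P_e$ with $e\in E_j$ that lies on the right. Coloring the elements by the sides of their paths therefore halves every $E_j$. ∎

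**Theorem 1.** *Unless SH fails, there is no $\varepsilon>0$ for which MinLA on outerplanar graphs is solvable in time $2^{O(n^{2/3-\varepsilon})}$.*

*Proof.* We may assume $\varepsilon<2/3$. The instance $(G,C)$ is computable in polynomial time and has $n=O(L^{3/2})$ vertices. By Lemma 3, such an algorithm would decide satisfiability in time $2^{O(L^{1-3\varepsilon/2})}$. ∎

## 4 Optimal Arrangements Rarely Switch Sides

In this section $G$ is an arbitrary graph. Fix a linear order $\prec$ on $V$. The *canonical* arrangement $\pi$ is the optimal arrangement that is lexicographically least with respect to $\prec$.

Let $A$ be a set of vertices that are consecutive in $\prec$, and let $B=V\setminus A$. We call $A$ and $B$ the *sides*. Let $S\subseteq V$ contain an end of every edge between the sides. A *run* of a sequence of vertices is a maximal segment contained in one side. We will bound the number of runs of $\pi$.

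Let $\Delta(v)$ be the number of neighbors of $v$ that follow it in $\pi$, minus the number that precede it. These integers stay fixed when we consider other orders. For any arrangement $\pi'$, put
$$\Lambda(\pi')=-\sum_v\Delta(v)\,\pi'(v)=\sum_{uv\in E,\ \pi(u)<\pi(v)}\big(\pi'(v)-\pi'(u)\big).$$
Call an edge *reversed* if $\pi$ and $\pi'$ order its ends differently. Then $\mathrm{cost}(\pi)=\Lambda(\pi)$, and
$$\mathrm{cost}(\pi')=\Lambda(\pi')+2\cdot(\text{total length in }\pi'\text{ of the reversed edges}). \tag{5}$$

Let $s=(v_1,\dots,v_\ell)$ be a sequence of distinct vertices. Its *slope* is the average of $\Delta$ over $s$. Given a real number $\theta$, write $\delta(v)=\Delta(v)-\theta$. For $0\le t\le\ell$, let $F_A(t)$ be the sum of $\delta$ over $A\cap\{v_1,\dots,v_t\}$, and define $F_B(t)$ likewise. Put
$$Q_\theta(s)=\sum_{t:\,v_t\in B}\big(F_A(t)-\min F_A\big)+\sum_{t:\,v_t\in A}\big(F_B(t)-\min F_B\big).$$
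Expanding the sums gives
$$Q_\theta(s)=\sum_{a\in A\cap s,\ b\in B\cap s}\delta(\text{the earlier of }a,b)\ -\ |B\cap s|\min F_A\ -\ |A\cap s|\min F_B. \tag{6}$$

The *excess* of $s$ is $Q(s)=\inf_\theta Q_\theta(s)\ge0$. A *shuffle* of $s$ is a reordering that preserves the order within each side. A shuffle changes neither $\min F_A$ nor $\min F_B$.

**Observation 1.**

1. *$Q(\pi)\le2nm$.*
2. *If $s'$ is a segment of $s$, then $Q(s')\le Q(s)$.*
3. *If $\pi'$ is obtained from $\pi$ by replacing a segment $I$ with a shuffle $I'$, then $\Lambda(\pi')-\Lambda(\pi)=Q_\theta(I')-Q_\theta(I)$ for every $\theta$.*

*Proof.* Each of the $n$ terms of $Q_0(\pi)$ is at most $\sum_v|\Delta(v)|\le2m$, which gives the first claim. Passing to a segment drops nonnegative terms and takes the minima over a smaller range, which gives the second.

Every shuffle is reached by exchanging adjacent vertices from opposite sides. Replacing $u,v$ with $v,u$ changes both $\Lambda$ and (6) by $\Delta(v)-\Delta(u)$. This gives the third claim. ∎

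Call a sequence *convex* if the slopes of its runs are nondecreasing and no four of them are equal. We first show that the excess controls the number of runs in segments that avoid $S$.

**Lemma 4.** *Every segment of $\pi$ that is disjoint from $S$ is convex.*

*Proof.* Let $Z,Z'$ be consecutive runs of the segment, with slopes $\sigma,\sigma'$. No edge joins them, so by (5) exchanging them changes the cost by $|Z||Z'|(\sigma'-\sigma)$. Optimality gives $\sigma\le\sigma'$.

If $\sigma=\sigma'$, the exchange yields another optimal arrangement, so the first vertex of $Z$ precedes that of $Z'$ in $\prec$. Four runs of equal slope would be consecutive, and would thus give $a\prec b\prec a'$ with $a,a'\in A$ and $b\in B$. This is impossible because $A$ is consecutive in $\prec$. ∎

**Lemma 5.** *A convex sequence $s$ has $O\big(\lambda(1+Q(s)^{1/3})\big)$ runs.*

*Proof.* Fix $\theta$. The runs of slope at least $\theta$ form a final segment of $s$. Call them $Z_1,\dots,Z_k$, and let $Z_j$ have length $x_j$ and slope $\sigma_j$. Bound $\min F_A$ and $\min F_B$ from above by the values just before $Z_1$. This shows that each vertex of $Z_j$ contributes at least $\sum x_i(\sigma_i-\theta)$ to $Q_\theta(s)$, where the sum is over all $i<j$ with $j-i$ odd.

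Let $T_j=x_j+x_{j+2}+x_{j+4}+\cdots$, with $T_j=0$ for $j>k$. Since $\sigma_i-\theta\ge\sum_{p=2}^i(\sigma_p-\sigma_{p-1})$, we obtain
$$Q_\theta(s)\ \ge\sum_{i<j,\ j-i\text{ odd}}x_ix_j(\sigma_i-\theta)\ \ge\ \sum_{p=2}^k(\sigma_p-\sigma_{p-1})\,T_p\,T_{p+1}. \tag{7}$$

Suppose that $k\ge64\lambda$, and let $\rho=32\lambda/k\le1/2$. Call $j$ *large* if $x_j>\rho T_j$. We have $x_j/T_j\le\sum_{i=T_{j+2}+1}^{T_j}1/i$ and $T_j\le n$. Summing separately over odd and even $j$ gives $\sum_jx_j/T_j\le2\lambda$. So at most $k/16$ indices are large.

At least $k/3-1$ indices $p$ satisfy $\sigma_p>\sigma_{p-1}$. For at least $k/3-1-k/8\ge k/6$ of them, neither $p$ nor $p-1$ is large. Since every $x_j\sigma_j$ is an integer, such an index satisfies
$$\sigma_p-\sigma_{p-1}\ge\frac1{x_{p-1}x_p},\qquad T_p\ge\frac{x_p}{\rho},\qquad T_{p+1}=T_{p-1}-x_{p-1}\ge\frac{x_{p-1}}{2\rho}.$$
It therefore contributes at least $1/(2\rho^2)$ to (7). Hence $Q_\theta(s)\ge k^3/(12288\lambda^2)$.

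Whether or not $k\ge64\lambda$, we conclude that $k\le64\lambda+24\lambda\,Q_\theta(s)^{1/3}$. The same argument bounds the number of runs of slope less than $\theta$. For these, number the runs from right to left, compare with the values of $F_A$ and $F_B$ just after the rightmost one, and use $\theta-\sigma_i$ in place of $\sigma_i-\theta$. Adding the two bounds and taking the infimum over $\theta$ proves the lemma. ∎

Next we bound the excess of certain segments that may meet $S$. For a segment $I$ of $\pi$, let
$$\varphi(I)=\big(|I|\cdot\mu(S\cap I)^2\big)^{1/3}.$$
By Hölder's inequality, pairwise disjoint segments $I_1,I_2,\dots$ of $I$ satisfy
$$\sum_i\varphi(I_i)\le\varphi(I). \tag{8}$$

Call $I$ *flat* if, for some $\theta$, one of the functions $F_A,F_B$ of $I$ attains its minimum at $t=0$ and the other attains its minimum at $t=|I|$.

**Lemma 6.** *Every flat segment $I$ of $\pi$ satisfies $Q(I)\le2\varphi(I)^3$.*

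*Proof.* Suppose that $F_A$ is minimized at $0$ and $F_B$ at $|I|$; the other case is symmetric. Let $I'$ be the shuffle of $I$ in which all vertices of $B$ come first, and let $\pi'$ be the resulting arrangement. Then $Q_\theta(I')=0$.

Each reversed edge joins the two sides and has both ends in $I$. It therefore has an end in $S\cap I$, and its length is less than $|I|$. By (1), there are at most $\mu(S\cap I)^2$ such edges. Now (5) and Observation 1 give
$$0\le\mathrm{cost}(\pi')-\mathrm{cost}(\pi)\le-Q_\theta(I)+2|I|\,\mu(S\cap I)^2. \qquad ∎$$

The following lemma is the central step. It cuts a segment into pieces whose number depends on the excess of the segment, but whose own excesses are bounded in terms of $\varphi$ alone.

**Lemma 7.** *Every nonempty segment $I$ of $\pi$ can be partitioned into segments $J_1,\dots,J_r$ such that*
$$r=O\big(\lambda(1+Q(I)^{1/3})\big)\qquad\text{and}\qquad\sum_{i=1}^rQ(J_i)^{1/3}\le3\varphi(I).$$

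*Proof.* List the vertices of $A\cap I$ in order. For $0\le i\le|A\cap I|$, plot the point whose coordinates are $i$ and the sum of $\Delta$ over the first $i$ of these vertices. The corners of the lower convex hull of the points cut the list into *blocks* of strictly increasing slope. Cut the list of $B\cap I$ into blocks in the same way.

For a given $\theta$, let $\bar\delta(v)$ be the average of $\delta$ over the block containing $v$. The definition of the hull gives the following property.

> $(*)$ On every prefix of either list, the sum of $\delta$ is at least the sum of $\bar\delta$. Equality holds if the prefix is a union of blocks.

Let $I^*$ be the shuffle of $I$ obtained by sorting all blocks by slope, breaking ties in favor of $A$. Its runs have nondecreasing slopes, and two runs from the same side have different slopes. So $I^*$ is convex.

We claim that $Q_\theta(I^*)\le Q_\theta(I)$ for every $\theta$. Only the first sum in (6) needs to be compared. In this sum, each vertex contributes the sum of $\delta$ over the prefix of the opposite list that precedes it. By $(*)$, the value for $I$ is at least
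$$\sum_{a,b}\bar\delta(\text{the earlier of }a,b\text{ in }I)\ \ge\ \sum_{a,b}\min\big(\bar\delta(a),\bar\delta(b)\big).$$
The right-hand side is exactly the value for $I^*$, because $I^*$ is sorted by $\bar\delta$ and keeps every block together. This proves the claim. By Lemma 5, the number $k$ of runs of $I^*$ is $O(\lambda(1+Q(I)^{1/3}))$.

For $0\le j\le k$, consider the vertices of $A$ in the first $j$ runs of $I^*$. Let $a_j$ be the index *in $I$* of the last of them, or $0$ if there are none. Define $b_j$ likewise for $B$. Choose $\theta$ at least as large as the slope of every block in these $j$ runs, and at most as large as the slope of every other block. By $(*)$, the functions $F_A$ and $F_B$ of $I$ attain their minima at $a_j$ and $b_j$, respectively. Hence the segment of $I$ with indices in
$$\big(\min(a_j,b_j),\ \max(a_j,b_j)\big]$$
is flat.

These segments cover $I$. To see this, fix an index $t\in[\,|I|\,]$. Since $a_0=b_0=0$ and $\max(a_k,b_k)=|I|$, there is a first $j\ge1$ with $\max(a_j,b_j)\ge t$. Only one of the two numbers changes from $j-1$ to $j$, so $\min(a_j,b_j)<t$.

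Take an inclusion-minimal subcover $K_1,\dots,K_r$, ordered from left to right, so that $r\le k$. By minimality, the segments with odd index are pairwise disjoint, and so are those with even index. Put $J_1=K_1$ and $J_i=K_i\setminus K_{i-1}$ for $i>1$. These segments partition $I$. By Observation 1, Lemma 6 and (8),
$$\sum_iQ(J_i)^{1/3}\le2^{1/3}\sum_i\varphi(K_i)\le2^{4/3}\varphi(I)\le3\varphi(I). \qquad ∎$$

**Theorem 2.** *Let $A$ be consecutive in $\prec$, and let $S$ contain an end of every edge between $A$ and $V\setminus A$. The canonical arrangement has $O(\lambda^3W)$ runs, where $W=\big(n(m+\mu(S)^2)\big)^{1/3}$. The implied constant is absolute.*

*Proof.* We build a rooted tree whose nodes are segments of $\pi$, with root $\pi$. A node disjoint from $S$ is *terminal* and has no children. Every other node $I$ is *split* as follows.

Choose $v\in S\cap I$ such that the vertices of $S\cap I$ before $v$, and those after $v$, each have measure at most $\mu(S\cap I)/2$. Remove $v$, and apply Lemma 7 to each of the at most two nonempty segments that remain. The resulting pieces are the children of $I$. By Observation 1 and (8), there are $O(\lambda(1+Q(I)^{1/3}))$ children $J$, and they satisfy $\sum_JQ(J)^{1/3}\le3\varphi(I)$.

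A node $I$ at depth $d$ has $\mu(S\cap I)\le\mu(S)/2^d\le n^2/2^d$, so the tree has depth $O(\lambda)$. Nodes at the same depth are disjoint. Let $Y$ be the sum of $Q(I)^{1/3}$ over all nodes $I$. Applying (8) at each depth gives
$$Y\le(2nm)^{1/3}+O(\lambda)\cdot\varphi(\pi)=O(\lambda W).$$
Each split removes one vertex of $S$, and $|S|\le W$ by (1). So the number $N$ of nodes satisfies
$$N\le1+O\big(\lambda(|S|+Y)\big)=O(\lambda^2W).$$

The terminal nodes and the vertices of $S$ partition $\pi$. By Lemmas 4 and 5, the number of runs of $\pi$ is at most $|S|+O(\lambda(N+Y))=O(\lambda^3W)$. ∎

## 5 A Subexponential-time Algorithm for Minor-free Graphs

By Theorem 2, if a separator of a sparse graph has measure $O(\sqrt n)$, then the positions taken by one of its sides can be described by $O(n^{2/3}\log^3n)$ numbers. We first construct a tree decomposition whose bags have this measure. We then use the descriptions as states in a dynamic program.

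### 5.1 The Separator Subroutine

The *weight* of a vertex set $X$ is $\sum_{v\in X}\mu(v)^2$. The values $\mu(v)$ always refer to degrees in $G$, also when we work in a subgraph. The proof of the next lemma adapts the argument of [2].

**Lemma 8.** *Let $G$ be $K_h$-minor-free, and let $H$ be an induced subgraph of weight $w\ge1$. In polynomial time we can find $X\subseteq V(H)$ with $\mu(X)\le h^2\lceil\sqrt w\,\rceil$ such that every component of $H-X$ has weight at most $w/2$.*

*Proof.* Let $R=\lceil\sqrt w\,\rceil$, and call a set *heavy* if its weight exceeds $w/2$. If $H$ has no heavy component, output $\emptyset$. Otherwise we maintain

- pairwise disjoint, pairwise adjacent, connected sets $C_1,\dots,C_k$, and
- a heavy component $D$ of $H-\bigcup_iC_i$ with $\mu(N(D)\cap C_i)\le hR$ for all $i$.

Neighborhoods are taken in $H$, and initially $k=0$.

Each round begins by discarding every $C_i$ with no neighbor in $D$. The remaining sets and $D$ form a model of $K_{k+1}$, so $k\le h-2$.

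For $v\in D$, let $d_i(v)$ be the least measure of a path in $H[D]$ from a neighbor of $C_i$ to $v$, counting both ends. The vertex $v$ satisfies $d_i(v)-\mu(v)<r\le d_i(v)$ for exactly $\mu(v)$ integers $r$. By averaging, there is $r_i\in[R]$ for which
$$Z_i=\{v\in D:\ d_i(v)-\mu(v)<r_i\le d_i(v)\}$$
has measure at most $w/R\le R$. Let $Z=\bigcup_iZ_i$. If $H[D]-Z$ has no heavy component, output $N(D)\cup Z$.

Otherwise let $D'$ be its heavy component. Adjacent vertices $u,v\in D$ satisfy
$$d_i(v)-\mu(v)\le d_i(u). \tag{9}$$
So for each $i$, either $d_i(v)<r_i$ for all $v\in D'$, or $d_i(v)-\mu(v)\ge r_i$ for all $v\in D'$.

*Case 1: the first alternative holds for every $i$.* This includes the case $k=0$. Pick $v\in D'$, and let $C_{k+1}$ consist of $v$ and one path attaining $d_i(v)$ for each $i$. This set is connected, is adjacent to every $C_i$, and has measure at most $hR$. If $H[D]-C_{k+1}$ has a heavy component, that component becomes the new $D$. Otherwise output $N(D)\cup C_{k+1}$.

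*Case 2: the second alternative holds for some $i$.* Let $U=\{v\in D:d_i(v)-\mu(v)<r_i\}$. This set contains all neighbors of $C_i$ in $D$. With each vertex $v$, it contains a path attaining $d_i(v)$, so $C_i\cup U$ is connected. Replace $C_i$ by $C_i\cup U$, and replace $D$ by the component of $H[D]-U$ containing $D'$. By (9), all neighbors of the new $D$ in the new $C_i$ lie in $Z_i$.

In both cases the invariant is preserved and $D$ shrinks, so there are at most $n$ rounds. The output $X$ has measure at most $(h-2)hR+hR\le h^2R$. Since $X\supseteq N(D)$, each component of $H-X$ lies inside $D$ or is disjoint from it. Those inside are not heavy by the stopping rule, and those outside are not heavy because $D$ is. ∎

**Corollary 1.** *For a $K_h$-minor-free graph, we can compute in polynomial time a nice tree decomposition in which every bag has measure $O(h^2\sqrt m)$.*

*Proof.* Apply Lemma 8 to $G$ and recurse on the remaining components. Give each call the bag consisting of its own separator and those of its ancestors. This is a tree decomposition. By (1), a call at depth $d$ has weight at most $8m/2^d$, so its separator has measure at most $2h^2\sqrt{8m/2^d}$. These bounds sum to $O(h^2\sqrt m)$. Finally, make the decomposition nice. ∎

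### 5.2 The Exact Algorithm

Suppose that we have a nice tree decomposition whose bags have measure at most $M$. For a node $t$, let $S_t$ be its bag, and let $A_t$ be the set of vertices forgotten in its subtree, including at $t$ itself. Then $N(A_t)\subseteq S_t$.

Let $\prec$ order the vertices by the postorder of the nodes at which they are forgotten. Every $A_t$ is consecutive in $\prec$. Theorem 2 therefore applies to all pairs $(A_t,S_t)$, with the *same* canonical arrangement $\pi$. Hence, for a suitable absolute constant $c$, every set $\pi(A_t)$ is a union of at most
$$K=\Big\lceil c\,\lambda^3\big(n(m+M^2)\big)^{1/3}\Big\rceil$$
intervals of integers.

A *state* at $t$ is a pair $(\psi,P)$, where $\psi:S_t\to[n]$ is injective and $P\subseteq[n]\setminus\psi(S_t)$ is a union of at most $K$ intervals. The set $P$ records the positions taken by $A_t$, without recording which vertex takes which position.

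We compute a value $\Gamma_t(\psi,P)$ for every state, from the leaves upward. A pair that is not a state has value $\infty$, and so does a minimum over the empty set.

1. If $t$ is a leaf, then $\Gamma_t(\emptyset,\emptyset)=0$, and all other values are $\infty$.

2. If $t$ is an introduce node with child $t'$, then $\Gamma_t(\psi,P)=\Gamma_{t'}(\psi|_{S_{t'}},P)$.

3. If $t$ forgets $v$ and has child $t'$, then
$$\Gamma_t(\psi,P)=\min_{p\in P}\Big(\Gamma_{t'}\big(\psi\cup\{v\mapsto p\},\,P\setminus\{p\}\big)+\sum_{u\in S_t,\ uv\in E}|p-\psi(u)|\Big).$$

4. If $t$ is a join node with children $t_1,t_2$, then $\Gamma_t(\psi,P)$ is the minimum of $\Gamma_{t_1}(\psi,P_1)+\Gamma_{t_2}(\psi,P_2)$ over all pairs of states for which $P$ is the disjoint union of $P_1$ and $P_2$.

The algorithm returns the value of $(\emptyset,[n])$ at the root, together with the arrangement found by tracing back the minima.

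**Proposition 1.** *The algorithm finds an optimal arrangement in time $2^{O((n(m+M^2))^{1/3}\log^4n)}$.*

*Proof.* Say that a bijection $A_t\to P$ *realizes* $(\psi,P)$. Together with $\psi$, it determines the length of every edge with an end in $A_t$. Call the sum of these lengths its *value*.

An introduced vertex has no neighbor in $A_t$. When $v$ is forgotten, the edges that newly acquire an end in $A_t$ are exactly those from $v$ to $S_t$. At a join node, $A_{t_1}$ and $A_{t_2}$ are disjoint and nonadjacent. By induction, every finite entry $\Gamma_t(\psi,P)$ is therefore the value of a realization. In particular, a finite output is the cost of an arrangement.

For the canonical arrangement, $(\pi|_{S_t},\pi(A_t))$ is a state at every node $t$, and these states are linked by the four rules. By induction, the entry of each is at most the value of its realization $\pi|_{A_t}$. So the output is at most $\mathrm{cost}(\pi)$, and is optimal.

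By (1), $|S_t|\le(nM^2)^{1/3}=O(K)$. Each node thus has at most $n^{|S_t|}(n+1)^{2K}=2^{O(K\log n)}$ states. Its table is computed in time polynomial in $n$ and in this bound, and there are polynomially many nodes. ∎

**Theorem 3.** *For every fixed $h$, MinLA on $K_h$-minor-free graphs, and in particular on planar graphs, is solvable in deterministic time $2^{O(n^{2/3}\log^4n)}$. Under SH, the exponent $2/3$ cannot be lowered on any class that contains the outerplanar graphs.*

*Proof.* We have $m=O(n)$, so Corollary 1 gives a decomposition with $M=O(\sqrt n)$. Proposition 1 then gives the running time. The second statement is Theorem 1. ∎

## References

1. D. Adolphson and T. C. Hu. Optimal linear ordering. *SIAM J. Appl. Math.* 25, 1973.
2. N. Alon, P. Seymour and R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3, 1990.
3. M. Bentert, F. V. Fomin, T. Inamdar and S. Saurabh. Exponential-time approximation (schemes) for vertex-ordering problems. arXiv:2502.10909.
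4. A. Biniaz, J.-L. De Carufel, A. Maheshwari, S. Odak and M. Smid. Minimum sum vertex cover via minimum vertex cover. arXiv:2609.27117.
5. H. L. Bodlaender, F. V. Fomin, A. M. C. A. Koster, D. Kratsch and D. M. Thilikos. A note on exact algorithms for vertex ordering problems on graphs. *Theory Comput. Syst.* 50, 2012.
6. H. L. Bodlaender, J. Nederlof and T. C. van der Zanden. Subexponential time algorithms for embedding $H$-minor free graphs. *ICALP*, 2016.
7. F. R. K. Chung. On optimal linear arrangements of trees. *Comput. Math. Appl.* 10, 1984.
8. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
9. J. Díaz, J. Petit and M. Serna. A survey of graph layout problems. *ACM Comput. Surv.* 34, 2002.
10. H. N. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. *Algorithmica* 28, 2000.
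11. M. Eikel, C. Scheideler and A. Setzer. Minimum linear arrangement of series-parallel graphs. arXiv:1410.4395.
12. G. N. Frederickson and S. E. Hambrusch. Planar linear arrangements of outerplanar graphs. *IEEE Trans. Circuits Syst.* 35, 1988.
13. M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1, 1976.
14. V. Jarník. Über die Gitterpunkte auf konvexen Kurven. *Math. Z.* 24, 1926.
15. R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9, 1980.
16. W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.
17. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
18. S. Rao and A. W. Richa. New approximation techniques for some linear ordering problems. *SIAM J. Comput.* 34, 2004.
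19. Y. Shiloach. A minimum linear arrangement algorithm for undirected trees. *SIAM J. Comput.* 8, 1979.
20. J. B. Sidney. Decomposition algorithms for single-machine sequencing with precedence relations and deferral costs. *Oper. Res.* 23, 1975.
21. R. E. Stearns and H. B. Hunt III. Power indices and easier hard problems. *Math. Systems Theory* 23, 1990.
22. J. Tan. Subexponential algorithms for vertex-ordering problems. arXiv:2612.48266.
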